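# A short proof of Bordenave's theorem on the eigenvalues of Euclidean random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_1,X_2,\dots$ be independent uniform points on a torus. Bordenave's theorem says that the eigenvalues of $\frac1n(F(X_i-X_j))_{i,j\le n}$ converge almost surely to the Fourier coefficients of $F$. We give a short proof for every complex square-integrable $F$, Hermitian or not. In a basis of plane waves, the diagonal of the matrix asymptotically exhausts its Hilbert–Schmidt norm, so nothing is left off the diagonal. We also give a short proof of Bordenave's companion theorem for Hermitian matrices at fixed density, with uniform convergence and no integrability assumption.

## 1. Statements

### The main theorem

Let $X_1,X_2,\dots$ be independent and uniform on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, and let $F:\mathbb T^d\to\mathbb C$ be integrable. Enumerate $\mathbb Z^d$ as $k_1,k_2,\dots$ and put
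$$
e_a(x)=e^{2\pi\mathrm i\,k_a\cdot x},\qquad c_a=\hat F(k_a)=\int F\bar e_a,\qquad \mu=\sum_{a\ge1}\delta_{c_a},
$$
$$
M_n=\frac1n\big(F(X_i-X_j)\big)_{i,j\le n},\qquad D_n=\operatorname{diag}(c_1,\dots,c_n).
$$
Let $\mu_n(K)$ be the number of eigenvalues of $M_n$ in $K$, counted with algebraic multiplicity. Write $\|M\|=(\sum_{i,j}|M_{ij}|^2)^{1/2}$ for the Hilbert–Schmidt norm. It is unitarily invariant and dominates the operator norm.

**Theorem A.** *If $\int|F|^2<\infty$, then almost surely both of the following hold.*

*(a) There are unitary matrices $U_n$ such that $\|U_n^*M_nU_n-D_n\|\to0$.*

*(b) For every Borel set $K\subset\mathbb C$ with $0\notin\overline K$ and $\mu(\partial K)=0$, we have $\mu_n(K)=\mu(K)$ for all large $n$.*

Part (b) is Theorem 1 of Bordenave [3]. (When the spectrum is real and the boundary of $K\subset\mathbb R$ is taken in $\mathbb R$, apply it to $K+\mathrm i\mathbb R$.)

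The paper [3] assumes that the Fourier series of $F$ converges to $F$ almost everywhere and at $0$. Its proof also uses $\sup|F|<\infty$. We need neither assumption. Some condition on the size of $F$ is unavoidable: Section 4 shows that (b) fails for every Hermitian $F\in L^1\setminus L^2$. Here *Hermitian* means $F(-x)=\overline{F(x)}$.

### The fixed-density theorem

Let $f:\mathbb R^d\to\mathbb C$ be measurable, Hermitian, and zero outside $[-\frac12,\frac12]^d$. For each $n$, take $n$ independent uniform points $Y_1,\dots,Y_n$ in $[0,L_n)^d$, where $n/L_n^d\to\gamma\in(0,\infty)$. Let $\nu_n$ be the empirical eigenvalue distribution of $B_n=(f(Y_i-Y_j))_{i,j\le n}$.

**Theorem B.** *There is a probability measure $\nu_\gamma$, depending only on $f$ and $\gamma$, such that almost surely*
$$
\sup_{t\in\mathbb R}\big|\nu_n((-\infty,t])-\nu_\gamma((-\infty,t])\big|\longrightarrow0 .
$$
*The map $\gamma\mapsto\nu_\gamma$ is continuous for the same distance.*

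Theorem 2 of [3] asserts this for weak convergence. Its statement does not spell out the Hermitian hypothesis, but its proof uses Carleman's criterion and so requires real spectrum. We make no claim about non-Hermitian matrices at fixed density.

## 2. Earlier proofs, and what is new

**Earlier proofs of the main theorem.** Bordenave [3] expands $\mathbb E\operatorname{tr}M_n^m$ combinatorially and applies Talagrand's concentration inequality to each moment.

For real symmetric $F$, the result also follows from Theorem 3.1 of Koltchinskii and Giné [8], which treats all symmetric $L^2$ kernels. The simplest proof I know is theirs, as shortened by Adamczak and Bednorz [1, §5]. It has two stages:

1. Kernels of finite rank are handled by a matrix factorisation, convergence of a Gram matrix, and continuity of eigenvalues.
2. A general kernel is truncated. The remainder is controlled by the strong law for $U$-statistics and the Hoffman–Wielandt inequality. Four spectra are then compared in an $\ell^2$ matching metric.

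The Hoffman–Wielandt inequality requires normal matrices, and $M_n$ is in general not normal when $F$ is not Hermitian.

For bounded kernels there is also a route through graph limits [10, §11.6]. Grebík, Král', Liu, Pikhurko and Slipantschuk [6] recently extended it to directed graphs, using cut-norm convergence and spectral approximation theory in Banach spaces.

**What is new.** The proof below rests on the observation that it suffices to compute the *diagonal* and the *norm* of $M_n$. Parseval's identity then forces (a), and (b) follows by continuity of eigenvalues. The proof has no separate finite-rank case, truncated kernel, Hoffman–Wielandt inequality or metric on spectra. It uses no theory of $U$-statistics, moment expansion or concentration inequality. Symmetry plays no role.

I have not found this argument in the literature, nor Theorem A for general non-Hermitian $F\in L^2$.

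Beyond elementary Hilbert space geometry, it uses three textbook facts:

- Parseval's identity.
- Continuous dependence of the eigenvalues of a matrix on its entries.
- The strong law of large numbers in Etemadi's form [5]: averages of pairwise independent, identically distributed, integrable variables converge almost surely to their mean.

For bounded $F$, Chebyshev's inequality and Borel–Cantelli can replace the third.

**Credit for the ingredients.** Plane waves appear as approximate eigenvectors in Mézard, Parisi and Zee [13] and in [3, §4.1]. Near-orthonormality of sampled basis functions is used in [8]. Step 3 below is the classical continuity argument associated with Gershgorin and with Bauer and Fike [2].

**The fixed-density theorem.** The proof in [3] uses moments, Carleman's criterion, and a case analysis of quadruples of circuits. For geometric graphs on compact symmetric spaces, Méliot [12] obtains weak convergence in probability through Benjamini–Schramm limits.

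Our proof adapts two known ideas. One is cutting into boxes, as for the integrated density of states [9]. The other is combining a rank bound with bounded differences [7]. This removes the combinatorics and the boundedness of $f$, and strengthens the mode of convergence.

## 3. Proof of Theorem A

**Step 1: averages over pairs.** For each integrable $g:\mathbb T^d\to\mathbb C$, almost surely
$$
S_n(g):=\frac1{n^2}\sum_{i,j\le n}g(X_i-X_j)\longrightarrow\int g. \tag{1}
$$
Indeed, the differences $X_i-X_j$ with $i<j$ are uniform and pairwise independent. Of two distinct pairs, the first contains an index absent from the second, and its difference remains uniform after conditioning on all the other points.

List the pairs by increasing $j$. The strong law, applied to $g(X_i-X_j)+g(X_j-X_i)$, gives (1), since the diagonal terms contribute only $g(0)/n$.

Consider the unit vectors $v_a=n^{-1/2}(e_a(X_i))_{i\le n}\in\mathbb C^n$. By (1) and Parseval's identity, almost surely, for all $a$ and all $b\neq a$,
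$$
|v_a^*v_b|^2=S_n(\bar e_ae_b)\to0,\qquad
v_a^*M_nv_a=S_n(F\bar e_a)\to c_a,\qquad
\|M_n\|^2=S_n(|F|^2)\to\sum_{a\ge1}|c_a|^2. \tag{2}
$$
Fix an outcome for which these countably many limits hold. The rest is deterministic.

**Step 2: the diagonal exhausts the norm.** Apply Gram–Schmidt to $v_1,\dots,v_n$ to get the columns $u_1,\dots,u_n$ of a unitary matrix $U_n$. Thus $u_a$ is the normalisation of
$$
v_a-\sum_{b<a}(u_b^*v_a)u_b .
$$
If this vector vanishes, take any unit vector orthogonal to $u_1,\dots,u_{a-1}$.

For fixed $a$ we have $|u_a-v_a|\to0$. Indeed, by induction on $a$ and the first limit in (2), each coefficient $u_b^*v_a$ with $b<a$ tends to $0$.

Put $C_n=U_n^*M_nU_n$. Since $\|M_n\|$ is bounded, (2) gives $(C_n)_{aa}=u_a^*M_nu_a\to c_a$. The diagonal of $C_n$, extended by zeros, is therefore bounded in $\ell^2$ and converges coordinatewise to $(c_a)$. Hence it converges weakly in $\ell^2$. Now expand
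$$
\|C_n-D_n\|^2=\|M_n\|^2-2\operatorname{Re}\sum_{a\le n}\bar c_a\,(C_n)_{aa}+\sum_{a\le n}|c_a|^2 .
$$
The right side tends to $(1-2+1)\sum_a|c_a|^2=0$. This proves (a).

**Step 3: counting.** Let $K$ be as in (b). Since $c_a\to0$, the set $\{0,c_1,c_2,\dots\}$ is compact. It is disjoint from the closed set $\partial K$, so there is $\eta>0$ with $|c_a-z|\ge\eta$ for all $a$ and all $z\in\partial K$.

Take $n$ so large that $\|C_n-D_n\|<\eta$, and put $T_s=D_n+s(C_n-D_n)$ for $0\le s\le1$. For $z\in\partial K$ and any unit vector $x$,
$$
|(T_s-z)x|\ge\eta-\|C_n-D_n\|>0 .
$$
So no $T_s$ has an eigenvalue on $\partial K$. By continuity of eigenvalues, the number of eigenvalues of $T_s$ in $K$ does not depend on $s$. Comparing $s=1$ with $s=0$ gives
$$
\mu_n(K)=\#\{a\le n:\ c_a\in K\}.
$$
Only finitely many indices $a$ have $c_a\in K$, so the right side equals $\mu(K)$ for large $n$. ∎

## 4. Complements to Theorem A

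Nothing in this section is needed for the proof above.

**Bounded kernels.** For bounded $g$, pairwise independence gives $\operatorname{Var}S_n(g)=O(n^{-2})$. Then (1) follows from Chebyshev's inequality and Borel–Cantelli. So for bounded $F$ the theorem holds however the samples for different $n$ are coupled.

**Step 2 is not special to the torus.** Let the $X_i$ be independent with law $P$, and suppose $L^2(P)$ has an orthonormal basis $(e_a)_{a\ge1}$. Let $h\in L^2(P\otimes P)$ be any complex kernel, and let $T$ be the matrix of its integral operator in this basis. Take $M_n=\frac1n(h(X_i,X_j)\mathbf 1_{i\ne j})$.

The strong law for $U$-statistics says that $n^{-2}\sum_{i\ne j}g(X_i,X_j)\to\iint g$ almost surely for integrable $g$. With the ordinary strong law, it gives
$$
v_a^*v_b\to\delta_{ab},\qquad v_a^*M_nv_b\to T_{ab},\qquad \|M_n\|\to\|T\|.
$$
Step 2, applied to all entries, shows that $C_n$, extended by zeros, converges to $T$ in Hilbert–Schmidt norm.

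**Square integrability cannot be dropped.**

**Proposition.** *Let $F\in L^1\setminus L^2$ be Hermitian, let $R>\sup_a|c_a|$, and let $K=\{z:|z|>R\}$. Then $\mu(\overline K)=0$, but almost surely $\mu_n(K)\ge1$ for infinitely many $n$.*

*Proof.* The events $E_{ij}=\{|F(X_i-X_j)|>Rj\}$, $i<j$, are pairwise independent. Since $F\notin L^2$,
$$
\sum_{i<j}\mathbb P(E_{ij})=\sum_j(j-1)\,\mathbb P\big(|F(X_1)|>Rj\big)=\infty .
$$
The second Borel–Cantelli lemma holds for pairwise independent events [4, §2.3], so almost surely infinitely many $E_{ij}$ occur. On $E_{ij}$, the Hermitian matrix $M_j$ has an entry of modulus greater than $R$, and hence an eigenvalue of modulus greater than $R$. ∎

An example is $F(x)=|\cos\pi x|^{-2/3}$ on $\mathbb T^1$, with $F(\frac12)=0$. By Dini's test its Fourier series converges to $F$ at every $x\ne\frac12$. Pointwise Fourier convergence therefore cannot replace square integrability.

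## 5. Proof of Theorem B

For a finite list $y$ of points in $\mathbb R^d$, let $N_t(y)$ be the number of eigenvalues of $(f(y_i-y_j))$ that are at most $t$. Cauchy's interlacing theorem gives:
$$
\text{deleting $r$ points lowers $N_t$ by an amount between $0$ and $r$.} \tag{3}
$$
Write $Y=(Y_1,\dots,Y_n)$ and $\Phi_n(t)=\mathbb E N_t(Y)/n$.

**Step 1: cut into boxes.** Fix an integer $\ell\ge2$. Pack $q=\lfloor L_n/\ell\rfloor^d$ disjoint translates $Q$ of $[0,\ell)^d$ into $[0,L_n)^d$. Let $Q'$ be the cube of side $\ell-1$ concentric with $Q$, and let $r$ be the number of points of $Y$ outside $\bigcup Q'$.

Points in different cubes $Q'$ give zero matrix entries. So deleting those $r$ points leaves a block-diagonal matrix. By (3), both $N_t(Y)$ and $\sum_QN_t(Y\cap Q)$ exceed $\sum_QN_t(Y\cap Q')$ by an amount between $0$ and $r$. Hence
$$
\Big|N_t(Y)-\sum_QN_t(Y\cap Q)\Big|\le r,\qquad
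\frac{\mathbb Er}{n}\to1-\Big(1-\frac1\ell\Big)^d\le\frac d\ell . \tag{4}
$$

**Step 2: the mean converges.** Let $H_{k,\ell}(t)$ be the mean of $N_t/k$ for $k$ independent uniform points in $[0,\ell)^d$. It is a distribution function in $t$.

Each $Q$ contains a $\mathrm{Bin}(n,p)$ number of points, where $p=(\ell/L_n)^d$. Given their number, these points are independent and uniform in $Q$. By translation invariance,
$$
\frac1n\,\mathbb E\sum_QN_t(Y\cap Q)
=\frac qn\sum_{k\ge1}k\,\mathbb P(\mathrm{Bin}(n,p)=k)\,H_{k,\ell}(t)
=qp\sum_{k\ge0}\mathbb P(\mathrm{Bin}(n-1,p)=k)\,H_{k+1,\ell}(t).
$$
Here $qp\to1$, and $\mathrm{Bin}(n-1,p)$ converges in total variation to the Poisson law $\mathrm{Po}(\gamma\ell^d)$. So this expression converges, uniformly in $t$, to the distribution function
$$
G_{\gamma,\ell}(t)=\sum_{k\ge0}\mathbb P(\mathrm{Po}(\gamma\ell^d)=k)\,H_{k+1,\ell}(t).
$$
By (4),
$$
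\limsup_n\|\Phi_n-G_{\gamma,\ell}\|_\infty\le d/\ell. \tag{5}
$$
It follows that $\|G_{\gamma,\ell}-G_{\gamma,\ell'}\|_\infty\le d/\ell+d/\ell'$ for every $\gamma>0$. As $\ell\to\infty$, therefore, $G_{\gamma,\ell}(t)$ converges uniformly in $(\gamma,t)$ to a limit $G_\gamma(t)$.

A uniform limit of distribution functions is a distribution function, so $G_\gamma$ defines a probability measure $\nu_\gamma$. By (5), $\Phi_n\to G_\gamma$ uniformly.

The Poisson law depends continuously on its parameter in total variation. So each map $\gamma\mapsto G_{\gamma,\ell}$ is continuous in supremum norm, and so is their uniform limit $\gamma\mapsto G_\gamma$.

**Step 3: almost sure convergence.** McDiarmid's inequality [11] states that if $Z$ is a function of $n$ independent variables, and changing any one of them changes $Z$ by at most $1$, then
$$
\mathbb P(|Z-\mathbb EZ|\ge\varepsilon n)\le2e^{-2\varepsilon^2n}.
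$$
By (3) it applies to $Z=N_t(Y)$. Borel–Cantelli gives $\nu_n((-\infty,t])\to G_\gamma(t)$ almost surely for each $t$.

The same argument for the number of eigenvalues strictly below $t$ gives $\nu_n((-\infty,t))\to G_\gamma(t-)$. Apply both limits at the countably many quantiles of $G_\gamma$ of rational order in $(0,1)$. Monotonicity then gives uniform convergence, as in the Glivenko–Cantelli theorem. ∎

## Appendix: the high-density statement

Theorem 3 in the arXiv version of [3] is a separate assertion about $\nu_\gamma$. For Hermitian $f$ satisfying Fourier inversion, and every entire $h$ with $h(0)=0$, it states that
$$
\int h\,d\nu_\gamma\sim\gamma^{-1}\int_{\mathbb R^d}h(\gamma\hat f(\xi))\,d\xi\qquad(\gamma\to\infty). \tag{6}
$$
The moment asymptotics behind it are correct, but (6) is false in this generality.

**Moments.** This is the calculation of [3], for bounded $f$. Expand $\operatorname{tr}B_n^m$, and group the index tuples by the partition $\pi$ of $\{1,\dots,m\}$ recording which indices coincide. A partition with $s$ blocks accounts for $(1+o(1))n^s$ tuples.

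The corresponding product of entries vanishes unless all its points lie within bounded distance of the first. Its mean is therefore $L_n^{-d(s-1)}(I_\pi+o(1))$, where $I_\pi$ is its integral over $(\mathbb R^d)^{s-1}$ with the first point at $0$. Thus
$$
\mathbb E\int t^m\,d\nu_n\to\sum_\pi\gamma^{|\pi|-1}I_\pi .
$$
The higher even moments give uniform integrability, so this limit is $\int t^m d\nu_\gamma$. The partition into singletons gives
$$
\gamma^{1-m}\int t^m\,d\nu_\gamma\to f^{*m}(0)=\int\hat f^{\,m}\qquad(\gamma\to\infty).
$$

**A counterexample to (6).** Take $d=1$, $f(x)=(1-2|x|)_+$ and $h(t)=e^{6t}-1$. Then $0\le\hat f\le\frac12$ and $\int\hat f=1$. Since $h(t)\le 6te^{6t}$ for $t\ge0$, the right side of (6) is at most $6e^{3\gamma}$. Also $B_n$ is positive semidefinite.

Keep only the points in the intervals $[j,j+\frac14]$, $j\in\mathbb Z$. The resulting matrix is block diagonal. A block with $k$ points has all entries at least $\frac12$, and hence an eigenvalue at least $k/2$. By interlacing and Theorem B,
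$$
\nu_\gamma((t,\infty))\ge\gamma^{-1}\,\mathbb P\big(\tfrac12\mathrm{Po}(\gamma/4)>t\big)\qquad(t\ge0).
$$
Integrating against $h'(t)\,dt$ shows that the left side of (6) is at least $\gamma^{-1}(e^{\gamma(e^3-1)/4}-1)$. Since $(e^3-1)/4>3$, (6) fails.
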